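\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pw}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfX}{\mathbf{X}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}{Open problem}

\begin{document}
\title{Sharp criteria for extinction of the contact process\\ on a slow dynamical long range percolation}
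\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contact process on a dynamical long range percolation, in which an edge $e$ is updated at rate $\gamma v_e$ and is then open with probability $qp_e$. Seiler and Sturm showed that on $\Z$, for rapidly decaying kernels, the critical infection rate diverges as $\gamma\to0$. We prove on every transitive graph that it diverges if and only if the static percolation is strictly subcritical, provided that $\inf v_e>0$ and that $\sum v_e^sp_e<\infty$ at each vertex for all $s<1$. On $\Z^d$ with bounded opening rates this moment condition is also necessary. Thus quickly updated long edges can keep the critical rate bounded however small $q$ is. The divergence is at least polynomial if $\sum v_ep_e<\infty$, and on $\Z^d$ we find the order of its logarithm otherwise. We also show that on $\Z^d$ an immunization phase exists exactly when $\sum v_ep_e<\infty$, and we prove the conjectures of Seiler and Sturm on the fast update limit and on the existence of a subcritical phase.
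\end{abstract}

\section{Introduction}
The \emph{contact process on a dynamical long range percolation} (CPDLP) was introduced by Seiler and Sturm \cite{SS}. It models an infection in a population in which any two individuals may be in contact, but only from time to time. In this article we determine when slowing down the dynamics of the contacts forces the infection to die out.

Let $G=(V,E)$ be an infinite, connected, locally finite graph with a fixed vertex $o$, and let $\cE$ be the set of all unordered pairs of distinct vertices. The elements of $\cE$ are called edges. We fix kernels $(p_e)_{e\in\cE}\subset[0,1]$ and $(v_e)_{e\in\cE}\subset(0,\infty)$ that are invariant under a group of automorphisms acting transitively on $V$. For $V=\Z^d$ this group is the group of translations. For $q\in(0,1]$ and $\gamma>0$ put
\[
\hat p_e:=qp_e\qquad\text{and}\qquad \hat v_e:=\gamma v_e .
\]
In the \emph{background process} $\bfB$ each edge $e$ is independently updated at rate $\hat v_e$. After an update it is open with probability $\hat p_e$ and closed otherwise. The background is always stationary. In the \emph{infection process} $\bfC$ an infected vertex recovers at rate $1$ and infects the other endpoint of each of its open edges at rate $\lambda$. We start from $\bfC_0=\{o\}$ and define the critical infection rate
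\[
\lambda_c(\gamma,q):=\inf\{\lambda>0:\Pw(\bfC_t\neq\emptyset\ \forall t\ge0)>0\}\in[0,\infty].
\]
By additivity, any other finite non-empty initial set gives the same value.

Throughout the paper we assume that
\begin{equation}\label{A}
0<\bar p:=\sum_{e\ni o}p_e<\infty\qquad\text{and}\qquad v_*:=\inf_{e\in\cE}v_e>0 .
\end{equation}
This allows constant speeds. It is implied by the standing assumption of \cite{SS}, which is
\begin{equation}\label{SSA}
\sum_{e\ni o}v_ep_e<\infty\qquad\text{and}\qquad\sum_{e\ni o}v_e^{-1}<\infty .
\end{equation}

At each fixed time the background is a long range percolation with probabilities $(qp_e)$. Let $q_c$ be the supremum of those $q\in[0,1]$ for which it almost surely has no infinite cluster. The speeds enter our results through the functions
\[
\Phi(u):=\sum_{e\ni o}p_e\,(v_e\wedge u)\qquad\text{and}\qquad \Psi(u):=\sum_{e\ni o}1\wedge\big(p_e\,(v_e\wedge u)\big).
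\]
Roughly speaking, a vertex that stays infected for a time $1/\gamma$ transmits along $\Phi(\lambda/\gamma)$ newly opened edges and reaches $\Psi(\lambda/\gamma)$ distinct vertices. The two functions are comparable if the opening rates are bounded, that is, if $\sup_ev_ep_e<\infty$.

\section{Main results}
The slow speed theorem of Seiler and Sturm \cite[Theorem~2.7]{SS} states that $\lambda_c(\gamma,q)\to\infty$ as $\gamma\to0$ for all $q<1$, provided that $G=\Z$ and
\begin{equation}\label{SSB}
\sum_{y\in\N}y\,v_{\{0,y\}}p_{\{0,y\}}<\infty\qquad\text{and}\qquad\sum_{y\in\N}y\,v_{\{0,y\}}^{-1}<\infty .
\end{equation}
These conditions force $q_c=1$. Our first result holds for every graph and all kernels satisfying \eqref{A}.

\begin{theorem}\label{thm:main}
Let $q\in(0,1)$.
\begin{itemize}
\item[(i)] If $q\ge q_c$, then $\sup_{\gamma>0}\lambda_c(\gamma,q)$ is bounded by a finite constant that depends only on $q$ and $\bar p$.
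\item[(ii)] If $q<q_c$, then there is a constant $C$ such that $\bfC$ dies out almost surely for all $\gamma>0$ and $\lambda\ge1$ with
\begin{equation}\label{extcond}
C\,\log(2\lambda)\,\log\big(2+\Phi(\lambda/\gamma)\big)\le\log(1/\gamma).
\end{equation}
\end{itemize}
\end{theorem}

Part (i) answers Open problem~3 of \cite{SS} and also covers the critical point. The consequences of part (ii) depend on the moment condition
\begin{equation}\label{M}
\sum_{e\ni o}v_e^{\,s}\,p_e<\infty\quad\text{for all }s\in(0,1),
\end{equation}
which is weaker than \eqref{SSA}.

\begin{corollary}\label{cor:general}
Assume \eqref{M} and let $q\in(0,1)$. Then $\lim_{\gamma\to0}\lambda_c(\gamma,q)=\infty$ if and only if $q<q_c$. If $q<q_c$ and $\sum_{e\ni o}v_ep_e<\infty$, then there is an $\eta>0$ such that $\lambda_c(\gamma,q)\ge\gamma^{-\eta}$ for all small $\gamma$.
\end{corollary}

One might expect subcriticality alone to force divergence, as it does for nearest neighbor edges. The next result shows that this is false. It is a converse to Theorem~\ref{thm:main}(ii).

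\begin{theorem}\label{thm:fastedges}
Let $V=\Z^d$, $d\ge1$, and $q\in(0,1]$. There is a constant $C>1$ such that $\bfC$ survives with positive probability for all $\gamma\le1$ and $\lambda\ge C$ with
\begin{equation}\label{survcond}
\log\Psi(\lambda/\gamma)\ge C\Big(1+\frac{\log(1/\gamma)}{\log\lambda}\Big).
\end{equation}
\end{theorem}

Together the two theorems give a necessary and sufficient criterion. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$.

\begin{corollary}\label{cor:lattice}
Let $V=\Z^d$, $\sup_ev_ep_e<\infty$ and $q\in(0,1)$. Then
\[
\lim_{\gamma\to0}\lambda_c(\gamma,q)=\infty\quad\Longleftrightarrow\quad q<q_c\ \text{ and \eqref{M} holds}.
\]
If these conditions hold and $\sum_{e\ni o}v_ep_e=\infty$, then $\lambda_c=\lambda_c(\gamma,q)$ is finite and
\begin{equation}\label{order}
\log\lambda_c\cdot\log\Phi(\lambda_c/\gamma)\asymp\log(1/\gamma)\qquad\text{as }\gamma\to0 .
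\end{equation}
\end{corollary}

Under \eqref{SSA}, \cite[Theorem~2.5]{SS} provides an immunization phase, in which $\lambda_c=\infty$. We show that the second half of \eqref{SSA} can be replaced by $v_*>0$, and that on $\Z^d$ the first half is necessary.

\begin{theorem}\label{thm:immun}
\begin{itemize}
\item[(i)] If $\sum_{e\ni o}v_ep_e<\infty$, then for every $\gamma>0$ we have $\lambda_c(\gamma,q)=\infty$ for all small $q$.
\item[(ii)] If $V=\Z^d$ and $\sum_{e\ni o}v_ep_e=\infty$, then $\lambda_c(\gamma,q)<\infty$ for all $\gamma$ and $q$.
\end{itemize}
\end{theorem}

\begin{example}
On $\Z^d$ let $p_{\{0,x\}}\asymp|x|^{-\alpha}$ and $v_{\{0,x\}}\asymp|x|^{\beta}$, with $\alpha>d$ and $\beta\ge0$. Let $0<q<q_c$. There are three regimes as $\gamma\to0$.
\begin{itemize}
\item If $\beta<\alpha-d$, then $\lambda_c\ge\gamma^{-\eta}$, and $\lambda_c=\infty$ if $q$ is small.
\item If $\beta=\alpha-d$, then $\Phi(u)\asymp\log u$, and \eqref{order} gives $\log\lambda_c\asymp\log(1/\gamma)/\log\log(1/\gamma)$.
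\item If $\beta>\alpha-d$, then $\Psi(u)$ grows at least like a positive power of $u$, and $\lambda_c$ stays bounded.
\end{itemize}
Condition \eqref{SSB} covers the range $d=1$, $2<\beta<\alpha-2$.
\end{example}

Our last result proves Conjectures~1 and~4 of \cite{SS}. Let $\lambda_c^\infty(q)$ be the critical rate of the contact process $\bfX$ in which every edge $e$ transmits at rate $\lambda qp_e$.

\begin{theorem}\label{thm:fast}
For all $q\in(0,1]$ and $\gamma>0$ we have $\lambda_c(\gamma,q)>0$, and $\lim_{\gamma\to\infty}\lambda_c(\gamma,q)=\lambda_c^\infty(q)$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:disc} compares the results with earlier work and lists what remains open. Section~\ref{sec:perc} contains the tools from static percolation, including a comparison lemma for explorations in which vertices can fail. Section~\ref{sec:graph} sets up the graphical representation and proves crossing estimates along a line. Section~\ref{sec:ext} proves Theorems~\ref{thm:main}(ii), \ref{thm:immun}(i) and~\ref{thm:fast}. Section~\ref{sec:surv} proves Theorems~\ref{thm:main}(i), \ref{thm:fastedges} and~\ref{thm:immun}(ii), and then the corollaries.

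\section{Discussion}\label{sec:disc}
\subsection{Related literature}
The nearest neighbor model with constant speed is due to Linker and Remenik \cite{LR}. They found the immunization phase, identified the fast limit, and proved divergence of the critical rate in the slow limit on $\Z$. For the same model on $\Z^d$, Hil\'ario, Ungaretti, Valesin and Vares \cite[Theorem~1.1]{HUVV} proved by renormalization that the critical rate diverges strictly below the percolation threshold and is bounded strictly above it. In the long range setting, \cite{SS} obtained divergence under \eqref{SSB}, and on general graphs for those $q$ that eventually lie in the immunization phase.

Deshayes and Marchand \cite{DM} showed that the immunization phase of the nearest neighbor model on $\Z^d$ ends strictly below the percolation threshold. They explore the infected set so that each edge is examined once, and they give some edges a second chance. Our proof of Theorem~\ref{thm:main}(i) uses both ideas. In their result the infection rate depends on the speed. To obtain one rate for all speeds at $q_c$, we must make the loss from recoveries smaller than a gain of order $\gamma$. This is the purpose of Lemmas~\ref{lem:debt} and~\ref{lem:wedge}.

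Keeping track of the edges known to be open is the idea behind the wait-and-see process, see Jacob, Linker and M\"orters \cite{JLM}. Cardona-Tob\'on, Ortgiese, Seiler and Sturm \cite{COSS} used it to obtain a subcritical phase on locally finite base graphs. We prove Theorem~\ref{thm:fast} by the same method, with a Lyapunov function built from the limiting process. The upper bound in that theorem is the argument of \cite[Corollary~2.4]{SS}, which rests on a coupling of Broman \cite{Br}. The auxiliary Lemma~\ref{lem:oriented} is related to the truncation question for oriented percolation \cite{ELV,AHLV}.

\subsection{Discussion and open problems}
Conditions \eqref{extcond} and \eqref{survcond} have a common heuristic explanation. A sparse cluster with $m$ edges holds the infection for a time of about $\lambda^m$. So it needs $m\approx\log(1/\gamma)/\log\lambda$ edges to stay infected until it is updated. For $q<q_c$ such a cluster has probability about $e^{-cm}$, and during its life it makes about $\Phi(\lambda/\gamma)$ new contacts. The transition occurs when $e^{-cm}\Phi(\lambda/\gamma)$ is of order one.

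When $\Phi$ is bounded we prove only a lower bound on $\lambda_c$. The same heuristic suggests that the exponent is quantized.

\begin{openproblem}
Let $\sum_{e\ni o}v_ep_e<\infty$, and let $q<q_c$ be such that $\lambda_c(\gamma,q)<\infty$ for all $\gamma$. Is $\lambda_c(\gamma,q)\asymp\gamma^{-1/k}$ for an integer $k=k(q)$, apart from countably many $q$?
\end{openproblem}

The lattice structure is needed in Theorem~\ref{thm:fastedges} mainly for Lemma~\ref{lem:oriented}.

\begin{openproblem}
Does Theorem~\ref{thm:fastedges} hold on every transitive graph, provided that the edges with $p_e>0$ form infinite components? What replaces \eqref{M} in Corollary~\ref{cor:lattice} if the opening rates are unbounded?
\end{openproblem}

\section{Long range percolation model}\label{sec:perc}
Consider independent percolation on $\cE$ with invariant probabilities $(\pi_e)$. Let $\chi_\pi$ be the expected number of vertices in the cluster of $o$, and let $N$ be one plus the number of edges of this cluster. We write $\chi(q)$ for $\chi_\pi$ when $\pi_e=qp_e$.

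\begin{lemma}\label{lem:perc}
\begin{itemize}
\item[(i)] If $q<q_c$, then $\chi(q)<\infty$.
\item[(ii)] If $\chi_\pi<\infty$ and $\sum_{e\ni o}\pi'_e\le1/(2\chi_\pi)$, then the union of independent percolations with invariant probabilities $\pi$ and $\pi'$ has expected cluster size at most $2\chi_\pi$.
\item[(iii)] If $\chi_\pi\le\chi_0$, then $\Pw(N>m)\le Ce^{-cm}$, where $c,C>0$ depend only on $\chi_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For an invariant summable $J$, percolation with probabilities $1-e^{-\beta J_e}$ has finite expected cluster size for all $\beta$ below its percolation threshold $\beta_c$ \cite[Theorem~1.1]{DCT}. Choose $J$ with $1-e^{-J_e}=qp_e$. For $\beta\ge1$ we have $1-e^{-\beta J_e}\le\beta qp_e$, so $\beta_c>1$.

(ii) Split a self-avoiding path at the edges that are open only in the second percolation. The BK inequality bounds the expected cluster size by $\sum_{k\ge0}\chi_\pi^{k+1}(\sum_{e\ni o}\pi'_e)^k$.

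(iii) Let $n$ be the number of vertices in the cluster. The tree graph bound $\E[n^k]\le(2k-3)!!\,\chi_0^{2k-1}$ of \cite{AN} gives an exponential tail for $n$. Explore the cluster vertex by vertex. The numbers of newly found edges are dominated by independent copies of the degree $Y$ of $o$, and $\E[e^Y]\le e^{2\chi_0}$. So the probability that $n\le j$ and that there are more than $(2\chi_0+1)j$ edges is at most $e^{-j}$.
\end{proof}

Next we consider explorations in which each discovered vertex carries a \emph{debt}. The debt should be thought of as a probability that the vertex will turn out to be useless. Let $W\ni o$ be finite, let $Z\subset W\setminus\{o\}$, and let
\[
0<\kappa\le\prod_{e\ni o}(1-\pi_e).
\]
An exploration maintains a set $D\subset W$ of discovered vertices with debts $\delta_x\in[0,1]$, $x\in D$. Initially $D=\{o\}$. In each step it selects an unexamined edge $e=\{x,z\}$ with $x\in D$, $\delta_x<1$ and $z\in W\setminus D$, and examines it. As a result $z$ may be added to $D$ with some debt $\delta_z$. The exploration stops when no such edge is left.

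\begin{lemma}\label{lem:debt}
Given the past, let $\rho$ be the probability that $z$ is added, and let $\Delta$ be the expectation of $\delta_z\mathbf 1_{\{z\text{ is added}\}}$. Suppose that in every step
\begin{equation}\label{debtcond}
\rho\ge\pi_e\qquad\text{and}\qquad\Delta\le\kappa\,(\rho-\pi_e+\delta_x\pi_e).
\end{equation}
Then some $z\in Z$ is discovered with $\delta_z<1$ with probability at least $\E[1-\delta_o]\,\Pw_\pi(o\leftrightarrow Z\text{ in }W)$.
\end{lemma}

\begin{proof}
To a state of the exploration we attach an auxiliary model. Independently, each $x\in D$ is \emph{active} with probability $1-\delta_x$, and each unexamined edge $e\subset W$ is open with probability $\pi_e$. A \emph{success} is a path of open unexamined edges from an active vertex to $Z$ that meets $D$ only in its first vertex. Paths of length zero are allowed. Let $H$ be the probability that there is a success.

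Initially $H=(1-\delta_o)\Pw_\pi(o\leftrightarrow Z\text{ in }W)$. At the end $H=0$ unless some $z\in Z\cap D$ has $\delta_z<1$. So it suffices to show that $H$ is a submartingale.

Consider the step that examines $e=\{x,z\}$, and let $\alpha\in\{0,1\}$ indicate whether $x$ is active. Delete $e$ from the auxiliary model. Given $\alpha$, let $a_\alpha$, $b_\alpha$ and $c_\alpha$ be the success probabilities when $z$ is, respectively, an active member of $D$, not a member of $D$, and an inactive member of $D$. Then $g_\alpha:=a_\alpha-c_\alpha$ is the probability that
\begin{itemize}
\item[(I)] there is no success avoiding $z$, and
\item[(II)] $z$ is joined to $Z$ by an open path outside $D$.
\end{itemize}
Event (I) is decreasing in $\alpha$ and (II) does not involve $\alpha$. Hence $g_0\ge g_1$.

Condition on everything except the edges at $z$. Let $I$ consist of the active vertices and the vertices reached from them outside $D\cup\{z\}$. Let $O$ be the set of vertices joined to $Z$ outside $D\cup\{z\}$. On (I) these sets are disjoint, and (II) depends only on the edges from $z$ to $O$. With probability at least $\kappa$ all edges from $z$ to $I$ are closed. In that case there is no success unless $z$ itself is active. Therefore $a_\alpha-b_\alpha\ge\kappa g_\alpha$.

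Write $\delta=\delta_x$. Before the step, $H=(1-\delta)\big(b_1+\pi_e(a_1-b_1)\big)+\delta b_0$. After the step, the expected success probability given $\alpha$ is $b_\alpha+\rho(a_\alpha-b_\alpha)-\Delta g_\alpha$. Since $\rho\ge\pi_e$, the expected increment of $H$ is at least
\[
(1-\delta)\big(\kappa(\rho-\pi_e)-\Delta\big)g_1+\delta\,(\kappa\rho-\Delta)\,g_0 .
\]
By \eqref{debtcond} we have $\kappa\rho\ge\Delta$, so we may replace $g_0$ by $g_1$. This leaves $\big(\kappa(\rho-\pi_e+\delta\pi_e)-\Delta\big)g_1\ge0$.
\end{proof}

\section{Graphical representation}\label{sec:graph}
We run the stationary background for all times in $\R$. Independently of it, each edge carries \emph{infection marks} at rate $\lambda$ and each vertex carries \emph{recovery marks} at rate $1$. An infection mark is \emph{effective} if its edge is open at that time. A \emph{path} moves forward in time, avoids recovery marks, and makes finitely many jumps, each along an edge at an effective mark. We write $(x,s)\to(y,t)$ if a path joins these points. Then $\bfC_t=\{y:(o,0)\to(y,t)\}$.

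An edge has an effective mark in a given interval of length $h$ with probability at most $\lambda h\hat p_e$. For small $h$ these edges form only finite clusters, by Lemma~\ref{lem:perc}(ii) with $\pi=0$. So only finitely many vertices are infected in finite time. In particular, $\bfC$ survives whenever infinitely many vertices are ever infected.

We use the following consequence of \cite[Theorem~1.4]{Br}. It concerns one edge at a time, and is derived in the proofs of \cite[Theorem~2.2 and Corollary~2.4]{SS}.

\begin{lemma}\label{lem:broman}
The effective marks of $e$ in $[0,\infty)$ contain a Poisson process of rate $a_e:=\hat p_e\lambda\hat v_e/(\lambda+\hat v_e)$. These processes can be taken independent for different edges.
\end{lemma}

\subsection{Crossing estimates along a line}
In this subsection we consider the nearest neighbor contact process on $\Z$ with all edges open. Edge $j$ is the edge $\{j-1,j\}$. The renormalization below is of a standard kind. We include it because we need explicit exponents.

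A \emph{vertical crossing} of an interval $I$ during $[s,t]$ is a path in $I$ from time $s$ to time $t$. A \emph{crossing from $a$ to $b$} during $[s,t]$ is a path within this time interval that starts at $a$, stays between $a$ and $b$, and ends on its first arrival at $b$. It contains a crossing between any two intermediate sites.

Two paths that change their left-to-right order must meet, and where they meet we can switch from one to the other. This gives the following gluing property.
\begin{itemize}
\item[(G)] If two paths stay in $I$ throughout $[s,t]$, and $I$ is crossed in both directions during $[s,t]$, then the first path at time $s$ is connected inside $I$ to the second at time $t$.
\end{itemize}
Indeed, if the two paths do not meet, then one of the two crossings meets the first and later the second.

Put $t_k:=6^k\lambda^{-1/2}$. Let $f_k$ be the larger of two probabilities: that $2^k$ consecutive sites have no vertical crossing during $[0,2t_k]$, and that there is no crossing from $0$ to $2^{k+1}$ during $[0,t_k]$.

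\begin{lemma}\label{lem:cross}
For $n\ge2$, an interval of $2^k$ sites has no vertical crossing during $[0,nt_k]$ with probability at most $3nf_k$. If $\lambda$ is large, then $f_k\le\lambda^{-2^k/4}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For the first claim, glue vertical crossings during $[jt_k,(j+2)t_k]$, $0\le j\le n-2$, by (G).

Let $w=2^k$. An interval of $2w$ sites consists of two independent halves, and $2t_{k+1}=12t_k$. So the first probability in $f_{k+1}$ is at most $(36f_k)^2$.

For the second probability, take crossings from $jw$ to $(j+2)w$ during $[jt_k,(j+1)t_k]$ for $j=0,1,2$. Join them by vertical crossings of $[w,2w)$ during $[0,2t_k]$ and of $[2w,3w)$ during $[t_k,3t_k]$. This yields a crossing from $0$ to $4w$ in time $3t_k$, and it fails with probability at most $5f_k$. There is time for two independent attempts.

Hence $36^2f_{k+1}\le(36^2f_k)^2$. Finally $f_0\le5\lambda^{-1/2}$, so $36^2f_0\le\lambda^{-1/4}$ for large $\lambda$.
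\end{proof}

Let $B_k:=\{2^k-1,\dots,2^{k+1}-2\}$ for $k\ge0$. For $j\in B_k$ with $k\ge1$ put $h_j:=t_k$. The next lemma says that the infection can run along a half-line even if each edge is available only for a limited time. A failure far from the origin is exponentially unlikely.

\begin{lemma}\label{lem:wedge}
Let $\lambda$ be large. There are events $A_j$, $j\ge1$, with the following properties.
\begin{itemize}
\item[(i)] $A_j$ depends only on the recovery marks at $0,\dots,j-1$ and the infection marks on the edges $1,\dots,j$ at positive times, and $\Pw(A_j^c)\le74\lambda^{-j/16}$.
\item[(ii)] On $A_1\cap\dots\cap A_j$, edge $j$ has infection marks at times $\sigma\in[h_j,2h_j]$ and $\sigma'\in[3h_j,4h_j]$ at which site $j-1$ is reached from $(0,0)$. The connecting paths stay in $\{0,\dots,j-1\}$ and use each edge $i$ only up to time $24h_i$.
\end{itemize}
\end{lemma}

\begin{proof}
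For $j\in B_k$ let $A_j$ be the event that $B_{k-1}$ has a vertical crossing $\cV_{k-1}$ during $[0,4t_k]$, and that there are crossings from $\min B_{k-1}$ to $j$ during $[t_k,2t_k]$ and during $[3t_k,4t_k]$. By Lemma~\ref{lem:cross}, $\Pw(A_j^c)\le72f_{k-1}+2f_k$. Since $j\le2^{k+1}$, this gives (i).

On $A_1\cap\dots\cap A_j$ we claim that $\cV_l$ is reached from $(0,0)$ by time $t_{l+1}$, for all $l<k$. For $l=0$ this holds because $\cV_0$ starts at $(0,0)$. For $l\ge1$, the first crossing in $A_{\max B_l}$ meets $\cV_{l-1}$ and then $\cV_l$ during $[t_l,2t_l]$. The claim follows by induction.

Both crossings in $A_j$ meet $\cV_{k-1}$ before they arrive at $j$. Let $\sigma$ and $\sigma'$ be their arrival times. An edge $i\in B_l$ is used only by $\cV_l$ and by crossings that end in $B_l\cup B_{l+1}$. So it is used only up to time $4t_{l+1}=24h_i$.
\end{proof}

\begin{lemma}\label{lem:point}
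Let $I$ be an interval of $2^{k+1}$ sites, $k\ge1$, and let $x,y\in I$ and $t\ge2t_k$. For large $\lambda$, the probability that there is no path in $I$ from $(x,0)$ to $(y,t)$ is at most $2\sum_j\Pw(A_j^c)+7f_kt/t_k$.
\end{lemma}

\begin{proof}
On one side of $x$ there are at least $2^k$ sites of $I$. Apply Lemma~\ref{lem:wedge} in that direction with $j=2^k-1$. Outside an event of probability $\sum_j\Pw(A_j^c)$, it gives a path in $I$ from $(x,0)$ to time $t_k$. By time reversal the same bound holds for a path from time $t-t_k$ to $(y,t)$. Use (G) to glue both paths to a vertical crossing of $I$ during $[0,t]$. The required crossings fail with probability at most $(3\lceil t/t_k\rceil+4)f_k$.
\end{proof}

\section{Extinction}\label{sec:ext}
For a time $\zeta\ge0$ independent of the graphical representation, define the \emph{source process}
\[
\xi_t:=\{y:(o,s)\to(y,t)\text{ for some }s\in[0,\zeta\wedge t]\}.
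\]
It contains $\bfC_t$, and it equals $\bfC_t$ if $\zeta=0$. An infection mark is \emph{tested} if an endpoint of its edge lies in $\xi$ just before the mark. Let $\cF_t$ be generated by $\zeta\wedge t$, by all marks and update times in $[0,t]$, and by the states of the edges at their tested marks in $[0,t]$. Let $O_t$ be the finite set of edges that were open at a tested mark and have not been updated since.

Given the update times, the states of the edges on the intervals between updates are independent Bernoulli variables. The process $\xi$ reveals some of them in chronological order and carries no information about the others. Therefore:
\begin{itemize}
\item[(R)] Given $\cF_t$, the edges outside $O_t$ are independent at time $t$, and each of them is open with probability $0$ or $\hat p_e$.
\end{itemize}

\subsection{A finite time criterion}
Fix $\tau>0$. Let $K$ be the cluster of $o$ in the graph of edges with an effective mark in $[0,2\tau]$, and let $N$ be one plus its number of edges. Let $L$ be the event that some path from $\{o\}\times[0,\tau]$ reaches time $2\tau$.

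\begin{proposition}\label{prop:crit}
If $4\,(1-e^{-\gamma v_*\tau})^{-2}\,\E[N^2]^{1/2}\,\Pw(L)^{1/2}<1$, then $\bfC$ dies out almost surely.
\end{proposition}

\begin{proof}
Let $\zeta$ be exponential with rate $\gamma v_*$, and let $S$ be the probability that $\xi$ survives. We first show that for every $t$,
\begin{equation}\label{restart}
\Pw(\xi\text{ survives}\mid\cF_t)\le S\cdot M_t,\qquad\text{where }M_t:=1+|\xi_t|+2|O_t| .
\end{equation}
By (R) we can couple the background after time $t$ with a stationary background $\bfB'$ and independent exponential times $\zeta_e$ of rate $\hat v_e$, all independent of $\cF_t$, so that
\[
\bfB_{t+s}\subset\bfB'_s\cup\{e\in O_t:s<\zeta_e\}\qquad\text{for all }s\ge0 .
\]
Consider a path that is alive after time $t$. Cut it at its last jump along an edge $e\in O_t$ during $[t,t+\zeta_e)$, if there is one. What remains is a path for $\bfB'$. It starts in $\xi_t$, or at $o$ before time $\zeta$, or at an endpoint of some $e\in O_t$ before time $t+\zeta_e$.

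So after time $t$ the process $\xi$ is covered by at most $M_t$ source processes in $\bfB'$. Their sources last for times that are independent of $\bfB'$ and stochastically at most $\zeta$. Each of them survives with probability at most $S$, which proves \eqref{restart}.

Let $K_n$, $N_n$ and $L_n$ be the shifts of $K$, $N$ and $L$ by time $n\tau$. Let $\nu$ be the first $n$ such that a path from some $(o,s)$ with $s\in[n\tau,(n+1)\tau]$ and $s\le\zeta$ reaches time $(n+2)\tau$. If $\nu=\infty$, then $\xi$ dies out. The event $\{\nu=n\}$ belongs to $\cF_{(n+2)\tau}$ and is contained in $\{\zeta\ge n\tau\}\cap L_n$.

On $\{\nu=n\}$, a path from the source that starts in $[j\tau,(j+1)\tau]$ with $j<n$ ends before time $(j+2)\tau$, so it stays in $K_j$. A path that starts later stays in $K_n$ up to time $(n+2)\tau$. Hence $M_{(n+2)\tau}\le4(N_0+\dots+N_n)$. By \eqref{restart}, the independence of $\zeta$ and the Cauchy--Schwarz inequality,
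\[
S\le S\sum_{n\ge0}4(n+1)\,e^{-\gamma v_*\tau n}\,\E[N^2]^{1/2}\,\Pw(L)^{1/2}.
\]
The sum is less than $1$ by assumption, so $S=0$.
\end{proof}

To have an effective mark in $[0,2\tau]$, an edge must be open at time $0$ or after an update. Also, the expected number of its effective marks is $2\tau\lambda\hat p_e$. So the edges have such marks independently, with probabilities at most
\begin{equation}\label{effective}
\hat p_e\big(1+2\tau(\hat v_e\wedge\lambda)\big).
\end{equation}

\subsection{The immunization phase and slow background speed}
\begin{proof}[Proof of Theorem~\ref{thm:immun}(i)]
Let $\tau\ge1/(\gamma v_*)$ and $Q:=\sum_{e\ni o}p_e(1+2\tau\gamma v_e)<\infty$. If $qQ\le1/2$, then \eqref{effective} and Lemma~\ref{lem:perc} bound $\E[N^2]$ by an absolute constant. The event $L$ fails if $N=1$ and $o$ has a recovery mark in $[\tau,2\tau]$. So $\Pw(L)\le qQ+e^{-\tau}$. Neither bound involves $\lambda$. Choose $\tau$ large and then $q$ small, and apply Proposition~\ref{prop:crit}.
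\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Constants may depend on $q$ and the kernels, but not on $\gamma$ or $\lambda$. We may assume $\gamma<1$. Write $\chi=\chi(q)$, which is finite by Lemma~\ref{lem:perc}(i), and write $\Phi=\Phi(\lambda/\gamma)$. Set
\[
\tau:=\frac{1-q}{4\chi\gamma\Phi}\qquad\text{and}\qquad\pi'_e:=\frac{2\tau\gamma}{1-q}\,p_e\,\big(v_e\wedge(\lambda/\gamma)\big).
\]
Then $\sum_{e\ni o}\pi'_e=1/(2\chi)$, and \eqref{effective} is at most $\hat p_e+(1-\hat p_e)\pi'_e$. By Lemma~\ref{lem:perc}, $\Pw(N>m)\le Ce^{-cm}$ for all $m$.

Condition on the background and on the first effective mark of each edge in $[0,2\tau]$. This determines $K$. The later effective marks form independent Poisson processes of rate at most $\lambda$.

Suppose that $N\le m$. Then $[\tau,2\tau]$ contains at least $\lambda\tau-m$ disjoint intervals of length $1/\lambda$ in which no edge of $K$ has its first effective mark. In each of them, independently and with probability at least $e^{-m}(1-e^{-1/\lambda})^m\ge(2e\lambda)^{-m}$, no edge of $K$ has an effective mark and every vertex of $K$ has a recovery mark. One such interval rules out $L$. Consequently
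\begin{equation}\label{mcond}
\Pw(L)\le Ce^{-cm}+e^{-m}\qquad\text{if}\qquad\lambda\tau\ge2m(2e\lambda)^m .
\end{equation}

We have $(1-e^{-\gamma v_*\tau})^{-1}\le1+1/(\gamma v_*\tau)\le C(1+\Phi)$. Take $m=\lceil C_1\log(2+\Phi)\rceil$ with $C_1$ large. Then the bound in \eqref{mcond} implies the hypothesis of Proposition~\ref{prop:crit}. For this $m$, the condition in \eqref{mcond} follows from \eqref{extcond} if the constant there is large enough.
\end{proof}

\subsection{Fast background speed}
\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $\lambda<\lambda_c^\infty(q)$. Aizenman and Jung \cite{AJ} proved, for invariant summable kernels on transitive graphs, that in this case $\chi_{\bfX}:=\E\int_0^\infty|\bfX_t^{\{o\}}|\,dt<\infty$. We show that $\bfC$ dies out if
\begin{equation}\label{fastcond}
\gamma v_*\ge2\lambda^2q\bar p\,\chi_{\bfX}.
\end{equation}

Restrict both processes to a finite set $W\ni o$, and define $\cF_t$ and $O_t$ for the restricted CPDLP with $\zeta=0$. Put $g(A):=\E\int_0^\infty|\bfX^A_t|\,dt$ for $A\subset W$. The generator of $\bfX$ maps $g$ to the function $-|A|$. By additivity, $0\le g(A\cup\{y\})-g(A)\le\chi_{\bfX}$. Consider
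\[
F_t:=g(\bfC_t)+\frac{|O_t|}{2\lambda q\bar p}.
\]
By (R), an edge outside $O_t$ has effective marks with $\cF_t$-intensity at most $\lambda\hat p_e$. So these edges and the recoveries contribute at most $-|\bfC_t|$ to the drift of $g(\bfC_t)$, and they increase $|O_t|$ at rate at most $\lambda q\bar p|\bfC_t|$. An edge in $O_t$ contributes at most $\lambda\chi_{\bfX}$ to the drift of $g(\bfC_t)$, and it leaves $O_t$ at rate at least $\gamma v_*$.

Under \eqref{fastcond} the drift of $F_t$ is therefore at most $-|\bfC_t|/2$. It follows that $\E\int_0^\infty|\bfC_t|\,dt\le2\chi_{\bfX}$. Letting $W\uparrow V$ proves extinction.

This gives $\liminf_{\gamma\to\infty}\lambda_c(\gamma,q)\ge\lambda_c^\infty(q)$. If $\lambda q\bar p\le1/2$, then $\chi_{\bfX}\le2$. So for any $\gamma$, condition \eqref{fastcond} holds for small $\lambda$, and $\lambda_c(\gamma,q)>0$.

Finally, by Lemma~\ref{lem:broman}, $\bfC$ dominates $\bfX$ with $\lambda$ replaced by $\lambda\gamma v_*/(\lambda+\gamma v_*)$. Hence $\limsup_{\gamma\to\infty}\lambda_c(\gamma,q)\le\lambda_c^\infty(q)$.
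\end{proof}

\section{Survival}\label{sec:surv}
\subsection{Critical and supercritical background}
We follow the infection along lines of edges that stay open for a long time. When an edge is updated too early, we start a new line behind it. A new line is at risk of failing. But it is started with a probability comparable to that of a second chance for the edge, so the second chances pay for this risk.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $c:=(1-q)/24$ and $\kappa:=((1-q)/2)^{\bar p}$. With the events of Lemma~\ref{lem:wedge}, choose $\lambda$ so large that
\[
\varepsilon:=\sum_{j\ge1}2\kappa^{-j}\Pw(A_j^c)\le c\kappa/4 .
\]
This choice depends only on $q$ and $\bar p$. Now fix any $\gamma>0$ and put
\[
u_*:=1-e^{-24\gamma v_*h_1},\qquad q':=q(1+cu_*/2),\qquad\pi_e:=q'p_e .
\]
Then $q_c<q'\le(1+q)/2$. So $\pi$ percolates, and $\prod_{e\ni o}(1-\pi_e)\ge(1-q')^{\bar p}\ge\kappa$.

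On the half-line let $\cG_i$ be generated by the recovery marks at $0,\dots,i$ and the infection marks on the edges $1,\dots,i$. Define
\[
\Lambda_i:=\sum_{j>i}2\kappa^{i-j}\,\Pw(A_j^c\mid\cG_i).
\]
Then $\E[\Lambda_0]=\varepsilon$ and
\begin{equation}\label{recursion}
\kappa\Lambda_i=2\,\Pw(A_{i+1}^c\mid\cG_i)+\E[\Lambda_{i+1}\mid\cG_i].
\end{equation}

\emph{The exploration.} Fix finite sets $o\in W_0\subset W$ and let $Z=W\setminus W_0$. When a vertex is discovered we reveal its recovery marks. When an edge is examined we reveal its infection marks and its states at all times. Nothing else is revealed.

A discovered vertex $x$ with $\delta_x<1$ has a \emph{lineage} $x_0,\dots,x_i=x$ and a \emph{reference time} $s$. Identify the lineage with $0,\dots,i$ and measure time from $s$. Then the marks on the lineage determine $A_1,\dots,A_i$ and $\Lambda_i$. We maintain the following properties:
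\begin{itemize}
\item $x_0\in\bfC_s$, the events $A_1,\dots,A_i$ hold, and $\delta_x=\Lambda_i$;
\item the $j$-th edge of the lineage is open throughout $[s,s+24h_j]$, for $1\le j\le i$.
\end{itemize}
The vertex $o$ has lineage $(o)$, reference time $0$ and debt $\Lambda_0\wedge1$.

To examine $e=\{x,z\}$, regard it as edge $i+1$ and write $h=h_{i+1}$. Its infection marks decide $A_{i+1}$. If $A_{i+1}$ holds, then Lemma~\ref{lem:wedge} provides infection marks of $e$ at times $\sigma\in[s+h,s+2h]$ and $\sigma'\in[s+3h,s+4h]$. The connecting paths use only open edges, so $x$ is infected at both times. If $A_{i+1}$ fails, put $\sigma=s+h$ and $\sigma'=s+3h$.

We discover $z$ if and only if $e$ is open at $\sigma$ or at $\sigma'$. Call $e$ \emph{stable} if it is open at time $s$ and is not updated in $(s,s+24h]$. The debt of a discovered $z$ is defined as follows.
\begin{itemize}
\item[(a)] If $A_{i+1}$ fails, then $\delta_z=1$.
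\item[(b)] If $A_{i+1}$ holds and $e$ is stable, then $z$ extends the lineage of $x$, keeps its reference time, and has $\delta_z=\Lambda_{i+1}\wedge1$.
\item[(c)] Otherwise $z$ starts a new lineage and has $\delta_z=\Lambda_0\wedge1$. Its reference time is the first of $\sigma,\sigma'$ at which $e$ is open.
\end{itemize}
This preserves the properties above. Every vertex with debt less than $1$ is infected at some time.

\emph{Verification of \eqref{debtcond}.} The states of $e$ are stationary, and they are independent of its infection marks and of the past of the exploration. Given these marks, $z$ is therefore discovered with probability
\[
\hat p_e+\hat p_e(1-\hat p_e)\big(1-e^{-\hat v_e(\sigma'-\sigma)}\big)\le2\hat p_e .
\]
Put $u:=1-e^{-24\hat v_eh}\ge u_*$. Since $\sigma'-\sigma\ge h$ and $1-e^{-\hat v_eh}\ge u/24$, we obtain
\begin{equation}\label{gain}
\rho-\hat p_e\ge c\,\hat p_eu\qquad\text{and hence}\qquad\rho-\pi_e\ge\tfrac12(\rho-\hat p_e)\ge0 .
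\end{equation}
The edge is stable with probability $\hat p_e(1-u)$, independently of all marks, and then $z$ is discovered. So by \eqref{gain}, case (c) has probability at most
\[
\rho-\hat p_e+\hat p_eu\le\tfrac2c(\rho-\hat p_e).
\]
The recovery marks of $z$ are independent of everything used so far, so in case (c) the conditional mean of $\Lambda_0$ is $\varepsilon$. Adding the three cases and using \eqref{recursion} and \eqref{gain}, we find
\[
\Delta\le2\hat p_e\,\Pw(A_{i+1}^c\mid\cG_i)+\hat p_e\,\E[\Lambda_{i+1}\mid\cG_i]+\tfrac{2\varepsilon}c(\rho-\hat p_e)\le\kappa\,\delta_x\pi_e+\kappa(\rho-\pi_e).
\]

Thus Lemma~\ref{lem:debt} applies. Letting $W\uparrow V$, we see that the infection leaves $W_0$ with probability at least $(1-\varepsilon)\Pw_\pi(o\leftrightarrow\infty)>0$. This bound does not depend on $W_0$. So with positive probability infinitely many vertices are infected, and $\bfC$ survives.
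\end{proof}

\subsection{Survival through quickly updated edges}
We need a criterion for oriented site-bond percolation on $\Z^d\times\N_0$. Each site is open with probability $\theta$, and the bond from $(x,n)$ to $(y,n+1)$ is open with probability $b(y-x)$, all independently. We assume $b(z)=b(-z)$ and $b(0)=0$. An \emph{open path} uses open bonds, and all its sites after the first are open.

\begin{lemma}\label{lem:oriented}
There is a constant $K_d$ such that, if $\theta\sum_zb(z)\ge K_d$, then with positive probability an infinite open path starts at $(0,0)$.
\end{lemma}

\begin{proof}
We may assume that $b$ has finite support. For $J\subset\Z$ put $\mu(J):=\theta\sum_{z:z_1\in J}b(z)$. After relabeling the coordinates we have $\mu[1,\infty)\ge K$, where $K$ is as large as we wish if $K_d$ is large. Call $x_1$ the height of $x$. The probability that $(x,n)$ has no open bond to an open site with height in $x_1+J$ is at most $e^{-\mu(J)}$.

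Call $(\ell,T,\varepsilon)$ \emph{viable} if the following holds for every interval $I$ of $\ell$ integers and every $x$ with $x_1\in I$: with probability at least $1-\varepsilon$, an open path of $T$ steps starts at $(x,0)$ and has all its heights in $I$.

\emph{Step 1. There are absolute constants $\varepsilon_0\le1/2$ and $T_0$ with the following property. Let $(\ell,T,\varepsilon_0)$ be viable with $T\ge T_0$, and suppose that}
\begin{equation}\label{conc}
\mu[L,2L]\ge T^{-1/2}\quad\text{for some integer }L\ge\ell/2 .
\end{equation}
\emph{Then the conclusion of the lemma holds.}

From a site at height $y$, follow all open paths with heights in $[y,y+\ell)$. As long as one of them is alive, each step offers a jump up by an amount in $[L,2L]$ with conditional probability at least $1-\exp(-T^{-1/2})$. So within $\lfloor T/8\rfloor$ steps we reach a height in $[y+L,y+4L)$, except with probability $\varepsilon_0+\exp(-\lfloor T/8\rfloor T^{-1/2})$. The same holds downwards.

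Let $I_k:=[8Lk,8Lk+4L)$. At most eight such moves lead from a height in $I_k$ to a height in $I_{k+1}$, and likewise to $I_{k-1}$. By viability the path can then stay there until $T$ steps have passed in total. Hence from any site with height in $I_k$, both $I_{k-1}$ and $I_{k+1}$ are reached after exactly $T$ steps, with probability as close to $1$ as we wish.

Only heights in $[8L(k-1),8L(k+2))$ are used. So, given the past, these events have a bounded range of dependence in $k$. By \cite{LSS}, a field with bounded range of dependence and marginals close to $1$ dominates a product measure with density close to $1$. The blocks that are reached therefore dominate a supercritical oriented percolation on $\Z\times\N_0$, see \cite[Section~4]{Du}.

\emph{Step 2. Let $(\ell,T,\varepsilon)$ be viable with $\varepsilon\le1/2$. Suppose that \eqref{conc} fails and that $\mu[\ell,\infty)\ge1$. Then there is an $\ell'\ge8\ell$ such that $(\ell',2T,\varepsilon+\exp(-T^{1/4}/8))$ is viable and $\mu[\ell,\ell')\le4T^{-1/4}$.}

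Let $h\ge\ell$ be minimal with $\mu[\ell,h]\ge T^{-1/4}$, and let $\ell':=8h$. Since \eqref{conc} fails, $\mu[\ell,8h)\le T^{-1/4}+3T^{-1/2}$.

Let $I'$ be an interval of $8h$ integers containing the initial height. Choose a subinterval $I$ of $\ell$ integers that contains this height. By symmetry we may assume that at least $3h$ integers of $I'$ lie above $I$. Divide the integers above $I$ into consecutive intervals $J_1,J_2,\dots$ of $\ell$ integers each.

With probability at least $1-\varepsilon$ there is an open path with heights $y_0,\dots,y_T\in I$. Condition on the sites and bonds with heights in $I$, and put
\[
w_i:=\sum_{n<T}\mu\big([\ell,h]\cap(J_i-y_n)\big).
\]
Then $\sum_iw_i\ge T^{3/4}$, and $w_i\le T^{1/2}$ because \eqref{conc} fails. Also $J_i\subset I'$ whenever $w_i>0$.

The interval $J_i$ is entered from our path with probability at least $1-e^{-w_i}\ge w_i/(2T^{1/2})$. By viability, applied twice after the first entry, the path then continues in $J_i$ until time $2T$ with probability at least $1/4$. These events are independent for different $i$. So all of them fail with probability at most $\exp(-T^{1/4}/8)$.

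\emph{Step 3.} Enlarge $T_0$ so that $T_n:=2^nT_0$ satisfies $\sum_n\exp(-T_n^{1/4}/8)\le\varepsilon_0/2$ and $\sum_n4T_n^{-1/4}\le1$. Take $K\ge6$ with $T_0e^{-K/2}\le\varepsilon_0/2$. Let $h_0$ be minimal with $\mu[1,h_0]\ge K/2$, and let $\ell_0:=2h_0$. From each point of an interval of $\ell_0$ integers, all jumps of size at most $h_0$ in one of the two directions stay inside the interval. So $(\ell_0,T_0,\varepsilon_0/2)$ is viable.

Suppose that Step~1 never applies. Then $\mu[h_0,2h_0]<1$, so $\mu[\ell_0,\infty)\ge K/2-1\ge2$. Step~2 can now be repeated forever. It produces $\ell_n\to\infty$ such that $(\ell_n,T_n,\varepsilon_0)$ is viable and $\mu[\ell_n,\infty)\ge1$. This contradicts the finiteness of the support of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fastedges}]
Let $T:=1/\gamma\ge1$. Let $k$ be minimal with $2^k\ge4(1+\log T/\log\lambda)$, and put $m:=2^{k+1}$. Then
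\[
m\le16\Big(1+\frac{\log T}{\log\lambda}\Big).
\]
If $\lambda$ is large, then uniformly in $T\ge1$ we have $t_k\le m^3\lambda^{-1/2}\le T/8$ and $f_kT/t_k\le\lambda^{-1/2}$. So for $t\in[T/4,T]$, the failure probability in Lemma~\ref{lem:point} is at most $1/16$.

\emph{Good cells.} Fix $w\in\Z^d$ with $p_{\{0,w\}}>0$. Partition $\Z^d$ into \emph{cells} of the form $\{r,r+w,\dots,r+(m-1)w\}$. We call $r$ the root of the cell, and the $m-1$ edges between consecutive vertices its edges. Step $n$ is the time interval $[nT,(n+1)T]$.

For a vertex $x$ of the cell, let $J_x^n$ be the set of $t\in nT+[T/2,3T/4]$ such that
\[
(r,nT)\to(x,t)\to(r,(n+1)T)
\]
along the edges of the cell, when these are all treated as open. The cell is \emph{good in step $n$} if
\begin{itemize}
\item each of its edges has an update to open in the first half of the step, and no update to closed during the step;
\item $J^n_x$ has Lebesgue measure at least $3T/16$ for each of its vertices $x$.
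\end{itemize}
The first event has probability at least $c_1^m$, where $c_1>0$ does not depend on $\gamma$ or $\lambda$. By Lemma~\ref{lem:point} and Markov's inequality, each $x$ satisfies the second condition with probability at least $1/2$. By Harris' inequality, all $x$ satisfy it with probability at least $2^{-m}$. Hence cells are good with some probability $\theta_0\ge(c_1/2)^m$, independently for different cells and steps.

\emph{Sites.} Declare $(x,n)$ open if the cell of $x$ is good in steps $n-1$ and $n$. For a fixed cell let $g_n$ be the indicator that it is good in step $n$. Put $Y_n:=g_{n-1}g_n\epsilon_n$, where the $\epsilon_n$ are independent fair coins with values in $\{0,1\}$.

Given $Y_{n-1}$ and all $g_j,\epsilon_j$ with $j\le n-2$, we have $g_{n-1}=1$ with probability at least $\theta_0/2$. So $Y_n=1$ with conditional probability at least $\theta_0^2/4$ given the earlier $Y_j$. It follows that the $Y_n$ dominate independent variables with this mean. One such variable dominates the maximum of $m$ independent Bernoulli variables with mean $\theta:=\theta_0^2/(4m)$. Thus the open sites dominate a product measure with density $\theta\ge e^{-C_2m}$.

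\emph{Bonds.} For $e=\{x,y\}$ with $y-x\neq\pm w$, split the Poisson process of Lemma~\ref{lem:broman} into two independent processes of rate $a_e/2$, one for each direction. Declare the bond from $(x,n)$ to $(y,n+1)$ open if its process has a point in $J^n_x\cap J^n_y$. If both sites are open, this set has measure at least $T/8$. Moreover, $Ta_e\ge qp_e(v_e\wedge(\lambda/\gamma))/2$. So, given the marks and updates of all cells, the bonds between open sites are independent and are open with probability at least
\[
b(y-x):=\frac q{64}\Big(1\wedge\big(p_e\,(v_e\wedge(\lambda/\gamma))\big)\Big).
\]
Put $b(0)=b(\pm w)=0$. Then $\sum_zb(z)\ge\frac q{64}(\Psi(\lambda/\gamma)-2)$.

\emph{Conclusion.} Suppose that $(x,n)$, $(y,n+1)$ and the bond between them are open. The edges of the cell of $x$ are open throughout step $n$, and those of the cell of $y$ are open in its second half. So if the root of the cell of $x$ is infected at time $nT$, then the root of the cell of $y$ is infected at time $(n+1)T$. An infinite open path from an open site $(0,0)$ therefore implies survival of the infection started at the root of its cell. Finally, \eqref{survcond} with $C$ large gives $\theta\sum_zb(z)\ge K_d$, and Lemma~\ref{lem:oriented} applies.
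\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immun}(ii)]
If $\sum_{e\ni o}v_ep_e=\infty$, then $\sum_{e\ni o}1\wedge(v_ep_e)=\infty$, so $\Psi(u)\to\infty$ as $u\to\infty$. For fixed $\gamma\le1$, condition \eqref{survcond} then holds for large $\lambda$. For $\gamma>1$, a time change turns the process with parameters $\gamma\lambda$ and $\gamma$ into the one with parameters $\lambda$ and $1$ and the smaller recovery rate $1/\gamma$. Hence $\lambda_c(\gamma,q)\le\gamma\lambda_c(1,q)<\infty$.
\end{proof}

\subsection{The criterion for divergence}
We first note that \eqref{M} is equivalent to
\begin{equation}\label{subpoly}
\log\Phi(u)=o(\log u)\qquad\text{as }u\to\infty .
\end{equation}
One direction follows from $v_e\wedge u\le v_e^su^{1-s}$. For the other, the edges with $2^j\le v_e<2^{j+1}$ contribute at most $2\cdot2^{-j(1-s)}\Phi(2^j)$ to the sum in \eqref{M}, and under \eqref{subpoly} this is summable in $j\ge0$.

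\begin{proof}[Proof of Corollary~\ref{cor:general}]
If $q\ge q_c$, then $\lambda_c$ is bounded by Theorem~\ref{thm:main}(i). Let $q<q_c$. For fixed $\lambda\ge1$, \eqref{subpoly} shows that \eqref{extcond} holds for all small $\gamma$, so $\lambda_c\to\infty$. If $\sum_{e\ni o}v_ep_e<\infty$, then $\Phi$ is bounded, and \eqref{extcond} holds for $\lambda=\gamma^{-\eta}$ when $\eta$ and $\gamma$ are small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Here $\Psi\asymp\Phi$. In view of Corollary~\ref{cor:general}, the equivalence follows once we show that $\lambda_c$ does not diverge when \eqref{M} fails. In that case there are $\eta>0$ and $\gamma_n\to0$ with $\Psi(1/\gamma_n)\ge\gamma_n^{-\eta}$. Fix $\lambda\ge C$ with $\log\lambda>2C/\eta$. Then \eqref{survcond} holds for $\gamma=\gamma_n$ and all large $n$, so $\lambda_c(\gamma_n,q)\le\lambda$.

Now assume $q<q_c$, \eqref{M} and $\sum_{e\ni o}v_ep_e=\infty$. Then $\lambda_c$ is finite by Theorem~\ref{thm:immun}(ii), and both $\lambda_c$ and $\Phi(\lambda_c/\gamma)$ tend to infinity as $\gamma\to0$. For small $\gamma$, condition \eqref{extcond} must fail at $\lambda=2\lambda_c$, and condition \eqref{survcond} must fail at $\lambda=\lambda_c/2$. Since $\Phi(u)\le\Phi(2u)\le2\Phi(u)$, these two facts give the lower and the upper bound in \eqref{order}.
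\end{proof}

\end{document}
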